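\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Gin}{\Gamma_{\mathrm{in}}}
\newcommand{\Gout}{\Gamma_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Perturbations of arbitrary rank in products of coupled matrices]
{Perturbations of arbitrary rank in products of coupled random matrices: Hard edge limits with and without determinantal structure}
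\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the product of two complex Gaussian matrices that are correlated through fixed matrices $W$ and $Q$ and coupled through a fixed matrix $\Omega$. For scalar $W$, and $Q$ and $\Omega\Omega^*$ scalar up to finite rank, Akemann, Checinski, Liu and Strahov found three limiting kernels at the origin. We first remove every assumption on $Q$ and $\Omega$. One explicit scale always describes the smallest singular values, we give a necessary and sufficient condition for the rescaled kernel to converge, and we list all limits. They are indexed by an infinite-dimensional compact set of Thoma type. We then allow any $W$ of bounded condition number, where determinantal formulae are unavailable. Unless the scale is produced by outliers alone, $W$ enters the limit only through a weighted average of its diagonal and through one exceptional block. The weights come from the doubly stochastic scaling of a Cauchy matrix. At weak coupling the block is absent and the limit is determinantal.
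\end{abstract}
\maketitle

\section{Introduction and Main Results}

The smallest singular values of a product of independent complex Gaussian matrices are described by the Meijer $G$-kernels of Kuijlaars and Zhang \cite{KZ}, which reduce to the Bessel kernel for a single factor. How much of this picture survives when the entries are correlated and the factors depend on each other? We address this question for the ensemble introduced by Akemann, Checinski, Liu and Strahov \cite{ACLS}.

Let $G$ and $X$ be complex matrices of sizes $L\times M$ and $M\times N$, where $\kappa=L-N\ge0$ and $\nu=M-N\geq0$ are fixed. Their joint density is proportional to
\begin{equation}\label{model}
\exp\left[-\Tr(WGG^*)+\Tr(\Omega GX+X^*G^*\Omega^*)-\Tr(QXX^*)\right].
\end{equation}
Here $W$ and $Q$ are positive definite, $\Omega$ has size $N\times L$, and all three may depend on $N$. Let $q_1\ge\dots\ge q_M=:q$ be the eigenvalues of $Q$, and $\delta_1\le\dots\le\delta_N$ those of $\Omega W^{-1}\Omega^*$. The density is integrable exactly when $\delta_N<q$, which we always assume. We study the squared singular values $y_1\le\dots\le y_N$ of $Y=GX$. Finite sequences of points are continued by $\infty$, and convergence in law refers to the space $(0,\infty]^{\mathbb N}$.

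A scalar $W$ can be scaled to $W=1$. In this case the $y_k$ form a determinantal point process with kernel \cite[Theorem 1.3]{ACLS}
\begin{equation}\label{KN}
K_N(x,y)=2\oint\frac{d\xi}{2\pi i}\oint\frac{d\zeta}{2\pi i}\Big(\frac{\zeta}{\xi}\Big)^{\frac\kappa2}
\frac{I_\kappa(2\sqrt{\xi x})K_\kappa(2\sqrt{\zeta y})}{\xi-\zeta}
\prod_{j=1}^N\frac{\zeta-\delta_j}{\xi-\delta_j}\prod_{i=1}^M\frac{\xi-q_i}{\zeta-q_i}.
\end{equation}
Here $I_\kappa$ and $K_\kappa$ are modified Bessel functions. The contours are disjoint and positively oriented, $\xi$ encircles the $\delta_j$, and $\zeta$ encircles the $q_i$ and avoids $(-\infty,0]$.

The hard edge of this process was analysed for scalar $Q$ and $\Omega$ by Akemann and Strahov \cite{AS1,AS2}. Liu \cite{Liu} allowed a finite rank perturbation of $\Omega$, and \cite[Theorem 1.4]{ACLS} treats finite rank perturbations of both $Q$ and $\Omega$. That theorem yields a perturbed Meijer $G$-kernel (I) at weak coupling, an interpolating kernel (II), and a perturbed Bessel kernel (III) at strong coupling, the last extending a kernel of Desrosiers and Forrester \cite{DF}. The later papers on longer products \cite{AS3} and on the global spectrum \cite{SZ} have scalar parameters. For a single Wishart matrix with a well conditioned covariance of full rank, the Bessel kernel was obtained in \cite{HHN}. For non-scalar $W$, the group integrals arising from \eqref{model} no longer reduce to determinants \cite[Section 2.2]{ACLS}. We are not aware of a hard edge limit for \eqref{model} with general $W$, $Q$ and $\Omega$.

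We now define the scale and the parameters that govern the general case. Put
\begin{equation}\label{par}
T=\sum_{j=1}^N(q_{\nu+j}-\delta_j),\quad s_N=\frac{q+T}{T^2},\quad
\rho_N=\frac{T}{q+T},\quad \alpha^N_i=\frac{q_i-q}{T},\quad \beta^N_j=\frac{q-\delta_j}{T},
\end{equation}
and continue $\alpha^N$ and $\beta^N$ by zeros. Then $\omega_N=(\rho_N,\alpha^N,\beta^N)$ belongs to the set $\mathbb T$ of all $\omega=(\rho,\alpha,\beta)$ with
\begin{equation}\label{Thoma}
\begin{gathered}
0\le\rho\le1,\qquad \infty\ge\alpha_1\ge\alpha_2\ge\dots\ge0,\qquad \beta_1\ge\beta_2\ge\dots\ge0,\\
\rho\beta_1\le1-\rho,\qquad \gamma:=1-\sum_{j\ge1}(\alpha_{\nu+j}+\beta_j)\ge0 .
\end{gathered}
\end{equation}
This set is compact for coordinatewise convergence. In a limit $\omega_N\to\omega$, the positive $\alpha_i$ and $\beta_j$ record outliers, and $\gamma$ is the share of $T$ contributed by all other eigenvalues. Define
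\begin{equation}\label{F}
F_\omega(u)=e^{-\gamma/u}\prod_{i=1}^{\nu}\frac{1+\alpha_i}{u+\alpha_i}\prod_{j\ge1}\frac{1-\beta_j/u}{1+\alpha_{\nu+j}/u},
\end{equation}
where a factor with $\alpha_i=\infty$ equals $1$. For $\rho>0$ let $\sigma(u)=\sqrt{1-\rho-\rho u}$, with the principal branch, and
\[
\phi_\rho(v,x)=\frac{e^{-2\sigma(0)\sqrt x/\rho}}{\sqrt\rho\,\sigma(v)^{\kappa}}\,I_\kappa\Big(\frac{2\sigma(v)\sqrt x}{\rho}\Big),\qquad
\psi_\rho(u,y)=\frac{2\sigma(u)^\kappa e^{2\sigma(0)\sqrt y/\rho}}{\sqrt\rho}\,K_\kappa\Big(\frac{2\sigma(u)\sqrt y}{\rho}\Big).
\]
Their limits as $\rho\to0$ are $\phi_0(v,x)=(4\pi)^{-1/2}x^{-1/4}e^{-v\sqrt x}$ and $\psi_0(u,y)=\pi^{1/2}y^{-1/4}e^{u\sqrt y}$. The limiting kernels are
\begin{equation}\label{Kom}
\K_\omega(x,y)=\oint_{\Gout}\frac{dv}{2\pi i}\oint_{\Gin}\frac{du}{2\pi i}\,\frac{\phi_\rho(v,x)\psi_\rho(u,y)}{u-v}\,\frac{F_\omega(u)}{F_\omega(v)} .
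\end{equation}
To define the contours, let $u_0=\min\{1,(1-\rho)/\rho\}$ and let $R-2$ exceed every finite $\alpha_i$. Then $\Gin$ is the boundary of the sector $\{u_0+re^{i\theta}:0<r<R,\ \pi/4<\theta<7\pi/4\}$, and $\Gout$ is a circle $|v|=R'>R+1$. Both are positively oriented.

\begin{thm}[All hard edge limits for scalar $W$]\label{thmA}
Let $W=1$, let $Q$ and $\Omega$ be arbitrary, and put
\[
\widehat K_N(x,y)=s_NK_N(s_Nx,s_Ny)\,e^{2\sqrt{qs_N}(\sqrt y-\sqrt x)} .
\]
\begin{itemize}
\item[(a)] The kernels $\widehat K_N$ converge uniformly on compact subsets of $(0,\infty)^2$ if and only if $\omega_N$ converges to some $\omega\in\mathbb T$. The limit is $\K_\omega$, and every $\omega\in\mathbb T$ occurs.
\item[(b)] If $\omega_N\to\omega$, then $(y_k/s_N)_{k\geq1}$ converges in law to the ordered points of a determinantal process $\PP_\omega$ with kernel $\K_\omega$, and $\PP(y_1>s_Nx)\to\det(1-\K_\omega|_{(0,x)})$ for every $x>0$.
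\item[(c)] If $F_\omega$ is not rational, then $\PP_\omega$ has infinitely many points almost surely. Otherwise the number of points equals the number of zeros of $F_\omega$ in $\C$, counted with multiplicity, which is at least one.
\end{itemize}
\end{thm}

Since $\mathbb T$ is compact, every sequence of ensembles has a subsequence to which (b) and (c) apply. This shows at once that the list is complete.

\begin{cor}
Let $W=1$. Suppose that $(y_k/s_N')_{k\ge1}$ converges in law for some constants $s_N'>0$, and that the first point of the limit is almost surely finite. Then $s_N'/s_N$ is bounded away from $0$ and $\infty$, and the limit is a dilation of some $\PP_\omega$.
\end{cor}

Up to dilation, the limits (I), (II) and (III) of \cite{ACLS} are cases of $\rho=1$, $0<\rho<1$ and $\rho=0$, respectively, with $\gamma>0$ and finitely many non-zero $\alpha_i,\beta_j$. The fourth limit of \cite{Liu} has rational $F_\omega$. An example outside these families is $\Omega=0$, $q_i=i^{-2}$. Here $\gamma=0$, the limit has infinitely many points, and $s_N$ does not tend to zero.

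We turn to non-scalar $W$. Choose an orthonormal basis $e_{-\kappa},\dots,e_{-1},e_1,\dots,e_N$ of eigenvectors of $W^{-1/2}\Omega^*\Omega W^{-1/2}$, where $e_j$ has eigenvalue $\delta_j$, and $\delta_j:=0$ for $j<0$. Write $W_{jl}=e_j^*We_l$. By Sinkhorn's theorem \cite{Sin} there are unique positive numbers $r_{\nu+1},\dots,r_M$ and $p_1,\dots,p_N$, with $\sum p_j=1$, such that
\begin{equation}\label{sink}
\Big(\frac{r_ip_j}{q_i-\delta_j}\Big)_{\nu<i\le M,\ 1\le j\le N}\quad\text{is doubly stochastic.}
\end{equation}
For $\omega\in\mathbb T$ let $n_0\le\infty$ be the number of positive $\beta_j$. The set of \emph{exceptional indices} is $E=\{-\kappa,\dots,-1\}\cup\{j\ge1:\beta_j>0\}$ if $\rho<1$. If $\rho=1$, then $n_0=0$ and we put $E=\emptyset$.

\begin{thm}[Hard edge limits for general $W$]\label{thmB}
Let $C^{-1}\le W\le C$ for a constant $C$, and let $\omega_N\to\omega$ with $\gamma>0$. Suppose that, for a number $w>0$ and a matrix $\cW$,
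\begin{equation}\label{hypW}
\lim_{n\uparrow n_0}\limsup_{N\to\infty}\Big|\sum_{j>n}p_j(W_{jj}-w)\Big|=0,\qquad
W_{jl}\to w\,\cW_{jl}\quad(j,l\in E),
\end{equation}
where $n=n_0$ if $n_0$ is finite. These conditions always hold along a subsequence. Then $(wy_k/s_N)_{k\ge1}$ converges in law, and the limit depends only on $\omega$ and $\cW$. The limit is the determinantal process $\PP_\omega$ if $\rho=1$, if $\cW$ is the identity or is empty, and if $\rho=n_0=0$.
\end{thm}

For example, let the spectra of $W$ and $Q$ stay in a compact subset of $(0,\infty)$, and let $q-\delta_N$ be bounded away from zero. Then $\omega=(1,0,0)$. We obtain the Meijer $G$-process of \cite{KZ} on the scale $(T\sum_jp_jW_{jj})^{-1}$, with no assumption on ranks or eigenvectors. If $Q$ is scalar and $\kappa=0$, then $p_j=(q-\delta_j)/T$ and this scale is $(q\Tr W-\Tr\Omega\Omega^*)^{-1}$.

Theorem \ref{thmB} does not cover $\gamma=0$ or unbounded condition numbers. For general $\cW$ the limit is constructed in Subsection \ref{sec:char}, but we have no closed formula for its correlation functions. Also, distinct kernels $\K_\omega$ can define the same process, for instance through the duality noted in \cite{ACLS}. We do not list these coincidences.

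The parameters \eqref{par} and \eqref{Thoma} are modelled on the Vershik--Kerov description of the Thoma simplex \cite{VK}. Borodin and P\'ech\'e \cite{BP} observed that functions like \eqref{F} give limits of finite rank perturbations of the Airy kernel. Our loop equations are a Gaussian version of those used for complex matrix models with two external matrices, see e.g.\ \cite{BH}. The main new ingredient is a description of singular vectors for the variance profile $1/(a_i+b_j)$. In contrast to the local law of \cite{AEK}, it allows the variances to be spread over arbitrarily many scales.

Section \ref{sec:loop} contains identities at finite $N$, and Section \ref{sec:scalar} proves Theorem \ref{thmA}. Singular vectors are studied in Section \ref{sec:vec}, and Theorem \ref{thmB} is proved in Section \ref{sec:gen}. The letters $c$ and $C$ denote positive constants independent of $N$.

\section{Gaussian Structure and Loop Equations}\label{sec:loop}

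\subsection{Normal form of the ensemble}
A \emph{generalised Wishart matrix} with parameters $a_i\ge0$, $b_j>0$ is a matrix with independent, circularly symmetric complex Gaussian entries of variances $1/(a_i+b_j)$.

Put $B=W^{-1/2}\Omega^*$. Choose bases in which $Q$ is diagonal and $B$ maps the $j$th basis vector of $\C^N$ to $\sqrt{\delta_j}\,e_j$. We identify that basis vector with $e_j$. Completing the square in \eqref{model} shows that $\sqrt T X$ is a generalised Wishart matrix with parameters $\alpha^N,\beta^N$, and that
\begin{equation}\label{normal}
G_0:=W^{1/2}G=BX^*+Z,\qquad Y=W^{-1/2}Y_0,\qquad Y_0:=G_0X,
\end{equation}
where $Z$ is standard Gaussian and independent of $X$. Thus $Y_0$ is the product in the ensemble with $W=1$ and the same $q_i,\delta_j$. Write $X^*X=V\Lambda V^*$, with eigenvalues $\lambda_1\le\dots\le\lambda_N$. Then
\begin{equation}\label{normal2}
Y_0V=(BV\Lambda^{1/2}+Z')\Lambda^{1/2},
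\end{equation}
where $Z'=ZXV\Lambda^{-1/2}$ is standard Gaussian of size $L\times N$ and independent of $X$.

\subsection{Loop equations for the generalised Wishart ensemble}
Let $\Xi$ be a generalised Wishart matrix. For $\eta>0$ put
\[
P_\eta=\eta(\eta+\Xi^*\Xi)^{-1},\qquad \tilde P_\eta=\eta(\eta+\Xi\Xi^*)^{-1},\qquad \sN_\eta=\Tr P_\eta .
\]
We omit the index when $\eta=1$. Multiplying all parameters by $\eta$ reduces any statement to that case. Deleting a row or a column of $\Xi$ changes $P_\eta$, padded by zeros, by a matrix of rank one and norm at most one. The eigenvalues $\lambda$ of $\Xi^*\Xi$ satisfy
\begin{equation}\label{count}
\#\{\lambda\le\eta\}\le2\sN_\eta,\qquad \sum_{\lambda>\eta}\lambda^{-1}\le 2\sN_\eta/\eta,\qquad \#\{\lambda\le16\eta\}\ge \sN_\eta-\tfrac18\sN_{16\eta},
\end{equation}
as one checks term by term.

Let $H=\Xi P=\tilde P\Xi$, so that $HH^*\le\tilde P$. Let $D_1,D_2$ be constant diagonal matrices, let $U=D_1HD_2$, and let $\partial=\sum U_{ij}\,\partial/\partial\Xi_{ij}$, with Wirtinger derivatives. Then
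\begin{equation}\label{der}
\partial P=-H^*UP,\qquad \partial\tilde P=-\tilde PUH^*,\qquad \partial H_{ij}/\partial\Xi_{ij}=\tilde P_{ii}P_{jj}.
\end{equation}
For bounded Lipschitz functions $f$ of $\Xi$, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E\Big[\Big(\Tr(D_1\tilde P)\Tr(D_2P)-\sum_{i,j}(a_i+b_j)\overline{\Xi}_{ij}U_{ij}\Big)f\Big]=-\E\,\partial f .
\end{equation}
We shall use this together with $\sum_j\overline\Xi_{ij}H_{ij}=1-\tilde P_{ii}$ and $\sum_i\overline\Xi_{ij}H_{ij}=1-P_{jj}$.

\begin{lem}\label{trace}
Let $\Xi$ be square, let $T_0=\sum a_i+\sum b_j$, and put $\Sigma=\sum a_i(1-\tilde P_\eta)_{ii}+\sum b_j(1-P_\eta)_{jj}$. For Lipschitz $\chi$,
\begin{equation}\label{tr}
\big|\E[(\sN_\eta^2-\eta\Sigma)\chi(\sN_\eta)]\big|\le\E[\sN_\eta|\chi'(\sN_\eta)|].
\end{equation}
In particular $\E\sN_\eta^2\le\eta T_0$. If all parameters are at most $1$, $\eta T_0\to\infty$ and $\eta/T_0\to0$, then $\sN_\eta/\sqrt{\eta T_0}\to1$ in probability.
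\end{lem}

\begin{proof}
For \eqref{tr} with $\eta=1$, take $D_1=D_2=1$ in \eqref{ibp} and note that $|\partial\sN|=\Tr(H^*HP)\le\sN$. For the last claim put $k=\sqrt{\eta T_0}$ and $\chi(x)=\min\{1,x/k-1\}$. Since $0\le T_0-\Sigma\le2\sN_\eta$, we get $\E[(\sN_\eta^2-k^2)\chi(\sN_\eta)]\le2\eta k+1=o(k^2)$. The integrand is non-negative, and it is at least $c_\eps k^2$ when $|\sN_\eta/k-1|>\eps$.
\end{proof}

By a \emph{Stieltjes function} we mean a non-zero function $f(z)=c_0+\sum_l c_l/(z+t_l)$, with finitely many $c_l,t_l\ge0$. For $t>0$ all terms of $f(it)$ lie in one quadrant, and hence
\begin{equation}\label{sti}
f(t)/\sqrt2\le|f(\pm it)|\le\sqrt2f(t).
\end{equation}
Define
\[
\cA(z)=1+\sum_i\frac{\tilde P_{ii}}{a_i-z},\qquad \cB(z)=1+\sum_j\frac{P_{jj}}{b_j+z},\qquad
\Phi(z)=1+\sum_i\frac1{a_i-z}+\sum_j\frac1{b_j+z},
\]
and $m(t)=t\cB(t)$. The function $m(t)$ increases and $m(t)/t$ decreases. The next lemma says that $\cA\cB$ is close to $\Phi$, with a relative error that involves neither the dimensions nor the parameters.

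\begin{lem}\label{loop}
There is an absolute constant $C$ such that for every $\Xi$, $t>0$ and $r\ge1$,
\[
\E\Big[\Big|1-\frac{\Phi(it)}{\cA(it)\cB(it)}\Big|^2;\ m(t)\ge r+1\Big]\le\frac Cr .
\]
\end{lem}

\begin{proof}
Take $z=it$, $D_1=\diag((a_i-z)^{-1})$ and $D_2=\diag((b_j+z)^{-1})$. Since $a_i+b_j=(a_i-z)+(b_j+z)$, identity \eqref{ibp} becomes $\E[(\cA\cB-\Phi)f]=-\E\,\partial f$.

Put $\mathsf a=\cA(-t)$. The trace norms of $\tilde P^{1/2}D_1\tilde P^{1/2}$ and of its adjoint are at most $\sqrt2\,\mathsf a$. Moreover $\|D_2\|\le1/t$, and $H$ is $\tilde P^{1/2}$ times a contraction. So \eqref{der} gives
\[
|\partial\cA(\pm it)|\le 2\mathsf a^2/t,\qquad |\partial\cB(\pm it)|,\ |\partial\cB(t)|\le\sqrt2\,\mathsf a/t^2 .
\]
By \eqref{sti}, $\mathsf a/t\le2|\cA\cB|/m(t)$. Hence, when $m(t)\ge r$, the quantities $|\partial\log(\cA\cB)|$, $|\partial\log\overline{\cA\cB}|$ and $|\partial m(t)|$ are at most $C|\cA\cB|/r$.

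Let $\varrho=1-\Phi/(\cA\cB)$ and $\chi=\min\{1,(m(t)-r)_+\}$, and take $f=\chi^2\bar\varrho/(\cA\cB)$. We obtain $\E[\chi^2|\varrho|^2]\le Cr^{-1}(1+\E[\chi|\varrho|])$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Large-$N$ Limit at the Origin for Scalar $W$}\label{sec:scalar}

In this section we prove Theorem \ref{thmA}. We write $F_N=F_{\omega_N}$ and
\[
\gamma^N_r=\sum_{j>r}(\alpha^N_{\nu+j}+\beta_j^N)=1-\sum_{j\le r}(\alpha^N_{\nu+j}+\beta_j^N).
\]
If $\omega_N\to\omega$, then $\lim_N\gamma_r^N$ decreases to $\gamma$ as $r\to\infty$.

\subsection{Convergence of the kernel and of the point process}\label{sec:conv}
Let $\omega_N\to\omega$. Fix $R,R'$ as in \eqref{Kom}, with $R'\ne(1-\rho)/\rho$. The substitution $\zeta=q-Tu$, $\xi=q-Tv$ turns $\widehat K_N$ into an integral of the integrand in \eqref{Kom}, with $\omega_N$ in place of $\omega$. The residues at $u=-\alpha_i^N$ have poles in $v$ that are cancelled by zeros of $1/F_N(v)$. For large $N$ we may therefore take $v\in\Gout$ and $u\in\Gin^N\cup\Gamma'$. Here $\Gin^N$ is $\Gin$ with $u_0$ computed from $\rho_N$. The contour $\Gamma'$ is the boundary of the wedge $|\arg(-R'-1-u)|\le\pi/4$, which contains the poles that escape to infinity. The decay needed to use $\Gamma'$ is shown below. We estimate the factors of the integrand in turn.

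First, the parameters in the factors of $F_N$ with $j>r$ are at most $1/r$. For $u$ bounded away from $0$ and large $r$, the product of these factors is $\exp(-\gamma_r^N/u+O(1/r))$. Hence $F_N\to F_\omega$ locally uniformly outside $[2-R,0]$, and $1/F_N\to1/F_\omega$ uniformly on $\Gout$. On $\Gamma'$ we have $|u+\alpha_i^N|\ge c(1+\alpha_i^N)$, so $F_N$ is uniformly bounded there.

Second, when $\rho=1$ the contour approaches the singularity at the origin. We claim that, uniformly in $\omega\in\mathbb T$,
\begin{equation}\label{Fbound}
|F_\omega(u)|\le C\qquad\text{for } u\neq0,\ |\arg u|\le\pi/4,\ \Re u\ge\beta_1 .
\end{equation}
This covers the two segments of $\Gin^N$, since $u_0\ge\beta_1^N$. In this region
\[
|1-\beta_j/u|^2\le1-\frac{\beta_j}{\sqrt2|u|},\qquad |1+\alpha_i/u|\ge1+\frac{\alpha_i}{\sqrt2|u|}.
\]
So each parameter $t$ in the second product of \eqref{F} contributes at most $(1+t/(3|u|))^{-1}$. This settles $|u|\geq1$. For $|u|\le1$ put $\ell=\max\{\alpha_{\nu+1},|u|\}\le1$. Then $t\le\ell$, and by concavity of the logarithm the contribution of $t$ is at most $(3/4)^{t/\ell}$. Likewise $|e^{-\gamma/u}|\le(3/4)^{\gamma/\ell}$. Each of the first $\nu$ factors is at most $2/\ell$. Thus $|F_\omega(u)|\le(2/\ell)^\nu(3/4)^{1/\ell}$, which proves \eqref{Fbound}.

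Third, the standard expansions at $0$ and $\infty$ give, for $\Re z\ge0$,
\[
|I_\kappa(z)|\le C|z|^{-1/2}\min\{1,|z|\}^\kappa e^{\Re z},\qquad
|K_\kappa(z)|\le C|z|^{-1/2}(1+|z|^{-1})^\kappa e^{-\Re z}.
\]
With $\sigma$ computed from $\rho_N$, put
\[
h(u)=\frac{2(\sigma(u)-\sigma(0))}{\rho_N}=\frac{-2u}{\sigma(u)+\sigma(0)},\qquad g(x)=\min\Big\{1,\frac{2\sqrt x}{\rho_N}\Big\}.
\]
Since $|\sigma(u)+\sigma(0)|^2\ge\max\{1-\rho_N,\rho_N|u|\}$, the function $h$ is uniformly bounded on bounded sets. In the wedge, $|\arg h|\le3\pi/8$ and $|h|\ge c|u|^{1/2}$. Further, $|\sigma|\asymp1$ on $\Gout$, and $g(y)(|\sigma|+\rho_N/(2\sqrt y))\le2+\sqrt y\,|h|$. For $x,y$ in a fixed interval $(0,x_0]$ it follows that, on the contours,
\[
|\phi_{\rho_N}(v,x)|\le Cx^{-1/4}g(x)^\kappa,\qquad
|\psi_{\rho_N}(u,y)|\le Cy^{-1/4}g(y)^{-\kappa}|\sigma(u)|^{-1/2}e^{-c\sqrt{y|u|}} .
\]
The second bound also holds inside the wedge, where $|\sigma|\ge1$. On $\Gin^N$ we have $|\sigma(u)|^2\ge c|u-u_0|$.

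Dominated convergence now applies, locally uniformly in $x,y$. The limiting integral over $\Gamma'$ vanishes, because $F_\omega$ has no pole in the wedge. Thus $\widehat K_N\to\K_\omega$. The same estimates give
\[
|\widehat K_N(x,y)|\le C\,\frac{g(x)^\kappa}{g(y)^\kappa}\,\frac{1+|\log y|}{(xy)^{1/4}},\qquad 0<x,y\le x_0 .
\]
By Hadamard's inequality, the $k$-point correlation function is bounded on $(0,x_0]^k$ by the integrable function $C^kk^{k/2}\prod_l x_l^{-1/2}(1+|\log x_l|)$. So the Fredholm series for $\E\prod_k(1-f(y_k/s_N))$ converges to that of $\K_\omega$, for every bounded measurable $f$ supported in $(0,x_0]$. The expected number of points in $(0,\eps)$ is uniformly small for small $\eps$. This proves (b) and the sufficiency in (a).

\subsection{Necessity of the condition and realisation of all kernels}
The function $F_\omega$ is rational exactly when $\gamma=0$ and only finitely many parameters are non-zero. Otherwise it has an essential or non-isolated singularity at $0$. In the rational case let $n\ge1$ be the largest index with $\alpha_{\nu+n}+\beta_n>0$. Then, without cancellations,
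\begin{equation}\label{rat}
F_\omega(u)=\mathrm{const}\cdot\prod_{j\le n}(u-\beta_j)\prod_{i\le \nu+n,\ \alpha_i<\infty}(u+\alpha_i)^{-1}.
\end{equation}

By compactness, the necessity in (a) follows once we show that $\K_\omega$ determines $\omega$. By Bessel's equation, or directly if $\rho=0$, there are differential operators $\mathcal D_x,\mathcal D'_y$, depending only on $\rho$ and $\kappa$, with $\mathcal D_x\phi_\rho=v\phi_\rho$ and $\mathcal D_y'\psi_\rho=u\psi_\rho$. Hence
\begin{equation}\label{CD}
(\mathcal D_y'-\mathcal D_x)\K_\omega(x,y)=\oint_{\Gout}\frac{\phi_\rho(v,x)}{F_\omega(v)}\frac{dv}{2\pi i}\ \oint_{\Gin}\psi_\rho(u,y)F_\omega(u)\frac{du}{2\pi i}.
\end{equation}

Let $f$ be a linear combination of functions $F_\omega$ with a common $\rho$, and suppose that $\oint_{\Gin}\psi_\rho f\,du=0$ for all $y$. Apply $(\mathcal D'_y)^k$, divide by $\psi_\rho(-1,y)$ and let $y\to0$. This gives $\oint u^kf\,du=0$ for all $k\ge0$. By \eqref{Fbound} the contour can be moved to a large circle. Since $f$ is bounded at infinity, it is constant. In the same way, a linear combination of functions $1/F_\omega$ whose integral against $\phi_\rho$ vanishes is a polynomial. In particular neither factor in \eqref{CD} is identically zero.

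As a function of $x$, the kernel is $x^{\kappa/2}e^{-2\sqrt{(1-\rho)x}/\rho}$ times an entire function of $x$ if $\rho>0$. It is $x^{-1/4}$ times an entire function of $\sqrt x$ if $\rho=0$. A non-zero function has at most one of these forms, so $\K_\omega$ determines $\rho$.

Now let $\K_\omega=\K_{\omega'}$. By \eqref{CD} there are constants $c_1\ne0$ and $c_2$ such that $F_{\omega'}=c_1F_\omega+c_2$ and
\[
\frac1{c_1F_\omega}-\frac1{F_{\omega'}}=\frac{c_2}{c_1F_\omega(c_1F_\omega+c_2)}
\]
is a polynomial. If $c_2\ne0$, then $F_\omega$ has at most a pole at $0$ and has no zeros, contradicting \eqref{rat}. So $F_{\omega'}=c_1F_\omega$. The positive zeros, the negative poles and the order at infinity now give $\omega'=\omega$.

Finally, let $\omega\in\mathbb T$ be given. Choose $\rho_N\in(0,1)$ with $\rho_N\to\rho$. For $j\le N$ and $i<M$ put
\[
\beta_j^N=\min\Big\{\frac{N-1}{N}\beta_j+\frac1{N^2},\ \frac{1-\rho_N}{\rho_N}\Big\},\qquad \alpha_i^N=\frac{N-1}{N}\min\{\alpha_i,N\}+\eps_N,\qquad\alpha^N_M=0,
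\]
where $\eps_N\in[0,1/(N-1)]$ is chosen so that $\sum_j(\alpha^N_{\nu+j}+\beta^N_j)=1$. With $q=1-\rho_N$ and $T=\rho_N$, equation \eqref{par} defines an admissible ensemble, and $\omega_N\to\omega$. This completes the proof of (a).

\subsection{The number of points}\label{sec:number}
Suppose that $F_\omega$ is given by \eqref{rat}. If $\rho>0$, then $\K_\omega$ is, up to dilation and conjugation, the kernel \eqref{KN} of the $n$-point ensemble with $q_i=1-\rho+\rho\alpha_i$ and $\delta_j=1-\rho-\rho\beta_j$, the indices being those in \eqref{rat}. If $\rho=0$, then in the variables $\sqrt x,\sqrt y$ it is the kernel of the $n$-point generalised Wishart ensemble with these $\alpha_i,\beta_j$, see \cite[Theorem 3.5]{ACLS} or \eqref{ext} below. So there are exactly $n$ points.

Now let $F_\omega$ be non-rational, so that $\lim_N\gamma_k^N>0$ for all $k$. Apply Lemma \ref{trace} to the last $N$ rows of $\sqrt TX$, for which $T_0=1$. If $\sN_\eta\le k+1$, then $\Sigma\ge\gamma_{k+1}^N$. Let $\chi$ decrease linearly from $1$ to $0$ on $[k,k+1]$ and be constant elsewhere. Then \eqref{tr} gives
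\[
\PP(\sN_\eta\le k)\le\frac{2(k+1)^2}{\eta\,\gamma_{k+1}^N}.
\]
By \eqref{count}, the eigenvalues above $\eta^3$ contribute at most $2\eta^{-1/2}$ to $\E\sN_\eta$. So for large $\eta$ there are, with probability close to one, at least $k$ eigenvalues below $\eta^3$. Restoring the first $\nu$ rows shifts indices by at most $\nu$. Thus $T\lambda_k$ is tight for every $k$.

Let $A$ be the bracket in \eqref{normal2}, and $A_{[k]}$ its first $k$ columns. Let $\Pi$ be the projection onto the orthogonal complement of the other columns, which has rank $k+\kappa$. The upper left $k\times k$ block of $(A^*A)^{-1}$ is $(A_{[k]}^*\Pi A_{[k]})^{-1}$. By interlacing,
\[
y_k\le\lambda_k\|\Pi A_{[k]}\|^2\le\lambda_k\big(\sqrt{q\lambda_k}+\|\Pi Z'_{[k]}\|\big)^2 .
\]
As $\Pi$ is independent of $Z'_{[k]}$, the last norm is tight. Since $s_N=q/T^2+1/T$, so is $y_k/s_N$. This proves (c), and hence Theorem \ref{thmA}. \qed

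\section{Singular Vectors of the Generalised Wishart Ensemble}\label{sec:vec}

Throughout this section $\Xi$ denotes a sequence of generalised Wishart matrices, and random quantities converge in probability. If $\Xi$ is square, its \emph{Sinkhorn weights} are positive numbers $r_i,p_j$ for which $(r_ip_j/(a_i+b_j))$ is doubly stochastic. We write $p(J)=\sum_{j\in J}p_j$ and
\[
\cA_*(z)=\sum_i\frac{r_i}{a_i-z},\qquad\cB_*(z)=\sum_j\frac{p_j}{b_j+z},\qquad m_*(t)=t\cB_*(t).
\]
Partial fractions and double stochasticity give the exact relations
\begin{equation}\label{star}
\cA_*\cB_*=\Phi-1,\qquad p_j\cA_*(-b_j)=1 .
\end{equation}
We compare this factorisation with the approximate one in Lemma \ref{loop}, one scale at a time.

\subsection{The diagonal of the resolvent}

\begin{lem}\label{WH}
Let $f,f_*,g,g_*$ be sequences of Stieltjes functions. Suppose that the ratio $f(-z)g(z)/(f_*(-z)g_*(z))$ tends to $1$ at $z=i\xi$ for every rational $\xi>0$. Then $f(1)g(t)/(f_*(1)g_*(t))\to1$ locally uniformly in $t>0$. The same holds for random functions and convergence in probability.
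\end{lem}

\begin{proof}
With principal logarithms put $\ell=\log f_*-\log f$, and
\[
h_1(z)=\ell(-z)-\ell(1),\qquad h_2(z)=\log g(z)-\log g_*(z)-\ell(1).
\]
These are holomorphic off $[0,\infty)$ and $(-\infty,0]$, respectively, and have uniformly bounded imaginary parts. We have $h_1(-1)=0$. At $z=i\xi$ the imaginary part of $h_2-h_1$ lies in $[-\pi,\pi]$, so $h_2-h_1\to0$ there. Hence both sequences are locally bounded. Subsequential limits agree in the upper half plane, and by symmetry in the lower one. They define a holomorphic function on $\C\setminus\{0\}$ with bounded imaginary part. It is constant, and so it is zero. Thus $h_2\to0$, which is the claim. For random functions, pass to almost surely convergent subsequences.
\end{proof}

\begin{prop}\label{diag}
Let $\Xi$ be square. Let $k\to\infty$ and $0<t_1=o(k)$ be deterministic, and put $J=\{j:b_j\le t_1\}$. If $\Tr P/k\to1$ and $|J^c|=o(k)$, then
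\[
\sum_{j\in J}\Big|\frac{P_{jj}}k-\frac{p_j}{p(J)}\Big|\to0 .
\]
\end{prop}

\begin{proof}
Fix small $\eps,\theta>0$. We first show that, uniformly in $j\in J$ and $\theta\le t/b_j\le1/\theta$,
\begin{equation}\label{local}
\E\Big[\Big|\frac{P_{jj}\,m_*(t)}{p_j\,m(t)}-1\Big|;\ m(t)\ge\eps k\Big]\to0 .
\end{equation}

\emph{Step 1: Convergence in probability.} Take any sequence of such $j,t$. A prime will refer to $\Xi$ with column $j$ deleted. Since $|m-m'|\le1$, the event in \eqref{local} is contained in $\mathcal E=\{m'(b_j)\ge\theta\eps k-1\}$, which is independent of column $j$. Fix $\xi>0$. On $\mathcal E$ both $m(\xi b_j)$ and $m'(\xi b_j)$ are at least $ck$. At a point $z=ix$ we have $|\cA\cB|\ge m(x)/(2x)$ and $|\Phi-\cA_*\cB_*|\le1+1/x$, and likewise with primes. As $b_j=o(k)$, Lemma \ref{loop} gives
\begin{equation}\label{L2}
\E\Big[\Big|1-\frac{\cA_*\cB_*}{\cA\cB}(i\xi b_j)\Big|^2;\ \mathcal E\Big]\to0,
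\end{equation}
and the same with primes. Apply Lemma \ref{WH} in the variable $z/b_j$, replacing the random functions by the starred ones outside $\mathcal E$. With \eqref{star} we find that, on $\mathcal E$,
\begin{equation}\label{both}
p_j\cA(-b_j)\frac{m(t)}{m_*(t)}\to1,\qquad p_j\cA'(-b_j)\frac{m'(t)}{m_*(t)}\to1 .
\end{equation}
In particular $\cA(-b_j)/\cA'(-b_j)\to1$ on $\mathcal E$.

Column $j$ equals $D^{1/2}g$, where $D=\diag((a_i+b_j)^{-1})$ and $g$ is standard Gaussian. Let $\Theta=D^{1/2}\tilde P'D^{1/2}$ have eigenvalues $h_1\ge h_2\ge\cdots$, and let $g_i$ be the coordinates of $g$ in its eigenbasis. The Schur complement and Sherman--Morrison formulae give
\begin{equation}\label{cav}
h:=\cA'(-b_j)=1+\Tr\Theta,\qquad \frac1{P_{jj}}=1+g^*\Theta g,\qquad \cA(-b_j)=h-\frac{g^*\Theta^2g}{1+g^*\Theta g}.
\end{equation}
Given the other columns, the event $\{|g_1|\ge1,\ 1+g^*\Theta g\le4h\}$ has probability at least $e^{-1}-1/4>0$. On this event $1-\cA(-b_j)/h\ge h_1^2/(4h^2)$. Therefore $h_1/h\to0$ on $\mathcal E$. The conditional variance of $g^*\Theta g$ is at most $h_1h$, so $hP_{jj}\to1$ on $\mathcal E$. By \eqref{both}, the ratio in \eqref{local} tends to $1$ on $\mathcal E$.

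\emph{Step 2: Uniform integrability.} Put $h_0=h-h_1$, and let $\E_j$ denote expectation over column $j$. Comparing coefficients of $x^2$ shows that $e^x\prod_{i\geq1}(1+xh_i)\ge1+x^2h_0^2/2$ for $x\ge0$. Hence
\[
\E_jP_{jj}^{3/2}=\frac1{\Gamma(3/2)}\int_0^\infty\frac{x^{1/2}e^{-x}\,dx}{\prod_{i\ge1}(1+xh_i)}\le Ch_0^{-3/2}.
\]
On the other hand, \eqref{cav} gives $\cA(-b_j)\le h_0+(1+\sum_{i\ge2}h_i|g_i|^2)/|g_1|^2$. This is at most $5h_0$ with conditional probability at least $e^{-1}-1/4$. So $\E_jP_{jj}^{3/2}\le C\,\E_j\cA(-b_j)^{-3/2}$. On $\mathcal E$ we have $m(t)\asymp m'(b_j)\asymp m(b_j)$, and always $m_*(t)\asymp m_*(b_j)$. By \eqref{star}, \eqref{sti} and \eqref{L2},
\[
\E\Big[\Big(\frac{P_{jj}m_*(t)}{p_jm(t)}\Big)^{3/2};\mathcal E\Big]\le C\,\E\Big[\Big|\frac{\cA_*\cB_*}{\cA\cB}(ib_j)\Big|^{3/2};\mathcal E\Big]\le C .
\]
Together with Step 1 this proves \eqref{local}.

\emph{Step 3: Integration over scales.} Multiply $p$ by a constant, and $r$ by its inverse, so that $m_*(t_1)=1$. Then $p(J)\le2$. With probability tending to one, $k/3\le m(t_1)\le2k$. Lemma \ref{loop} at $t_1$ and \eqref{sti} therefore give the deterministic bound $\cA_*(-t_1)=t_1\cA_*(-t_1)\cB_*(t_1)\ge ck$. Since $t\cA_*(-t)$ is non-decreasing,
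\begin{equation}\label{out}
\sum_{j\notin J}\frac{p_jt_1}{t_1+b_j}\le\sum_{j\notin J}\frac{t_1}{b_j\cA_*(-b_j)}\le\frac{|J^c|}{\cA_*(-t_1)}\to0 .
\end{equation}
With $\varphi(x)=x/(1+x)^2$ we have
\[
\frac{d}{d\log t}\log\frac{m(t)}{m_*(t)}=\frac t{m(t)}+\sum_j\varphi(t/b_j)\Big(\frac{P_{jj}}{m(t)}-\frac{p_j}{m_*(t)}\Big).
\]
Integrate the absolute value against $dt/t$ over the random interval
\[
[t_0,t_1]=\{t\le t_1:\ m(t)\ge\eps k,\ m_*(t)\ge\eps\}.
\]
The first term and the terms with $j\notin J$ contribute $o(1)$, by the hypotheses and \eqref{out}. The terms with $j\in J$ and $t/b_j\notin[\theta,1/\theta]$ contribute $O(\theta/\eps)$. The remaining contribution has expectation $o(1)$, by \eqref{local} and $\int_0^\infty\varphi(x)\,dx/x=1$. Since $\theta$ is arbitrary, $m(t)=(1+o(1))\,m(t_1)m_*(t)$ uniformly on $[t_0,t_1]$.

At $t_0$ one of the two defining inequalities is an equality, so $m_*(t_0)\le4\eps$ with probability tending to one. Define $t_2$ by $m_*(t_2)=4\eps$. Using \eqref{local} at $t=b_j$, we get
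\[
\sum_{t_2\le b_j\le t_1}\Big|\frac{P_{jj}}{m(t_1)}-p_j\Big|\to0 .
\]
The indices with $b_j<t_2$ contribute at most $2m(t_2)/m(t_1)+2m_*(t_2)=O(\eps)$ to the corresponding sum over $J$. So that sum tends to zero. Since $\sum_{J}P_{jj}=(1+o(1))k$, normalising both vectors proves the proposition.
\end{proof}

\subsection{Vectors close to the kernel}
We now show that all vectors which $\Xi$ nearly annihilates have the same profile. We write $v_J$ for the restriction of a vector to the coordinates in $J$.

\begin{prop}\label{QUE}
Let $\Xi$ become square after deleting a bounded number of rows and columns. Let $p$ be the Sinkhorn weights of the square matrix, extended by zeros. Put $I=\{i:a_i\le1\}$ and $J=\{j:b_j\le1\}$, and assume that
\[
n:=1+|I^c|+|J^c|=o(T_0),\qquad T_0:=\sum_{i\in I}a_i+\sum_{j\in J}b_j .
\]
Let $W$ be deterministic Hermitian matrices on $\C^J$ of bounded norm, and $w=\sum_{J}p_jW_{jj}/p(J)$. Then
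\[
\sup\big\{|v_J^*(W-w)v_J|:\ \|v\|\le1,\ \|\Xi v\|^2\le\sqrt{T_0}\big\}\to0 .
\]
If moreover $W$ has rank $O(n)$, then $w\to0$.
\end{prop}

\begin{proof}
In this proof $P_\eta$ and $\sN_\eta$ refer to the $I\times J$ block $\Xi_0$ of $\Xi$, and $S_0=\Xi_0^*\Xi_0$. Choose $\vartheta\to0$ so slowly that $n+\sqrt{T_0}=o(\vartheta^6T_0)$. For $l=1,2,3$ put $k_l=\vartheta^lT_0$ and $\eta_l=\vartheta^{2l}T_0$, and let $\Pi_l$ be the spectral projection of $S_0$ for $[0,\eta_l]$. The matrix $\Xi_0$ is square up to $O(n)$ rows or columns. Lemma \ref{trace} thus gives $\sN_{x\eta_l}/k_l\to\sqrt x$ for each fixed $x>0$, and $\E\sN_{\eta_l}=O(k_l)$. By \eqref{count}, with probability tending to one,
\begin{equation}\label{ranks}
k_l/9\le\Tr\Pi_l\le3k_l,\qquad \sum_{\lambda>\eta_l}\lambda^{-1}\asymp k_l/\eta_l=\vartheta^{-l}.
\end{equation}
For the lower bound on the sum, count the eigenvalues in $(\eta_l,x\eta_l]$ for a large constant $x$. We work on the event \eqref{ranks}.

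\emph{Step 1: $W$ is nearly scalar on $\ran\Pi_2$.} Given the eigenvalue matrix $\Lambda$ of $S_0$, its eigenvector matrix $V$ can be taken to have density proportional to $\exp(-\Tr\diag(b)V\Lambda V^*)$ with respect to Haar measure. Condition also on the eigenvectors outside $\ran\Pi_1$. In a fixed basis of $\ran\Pi_1$, the other eigenvectors form a unitary matrix $O$ with density proportional to $\exp(-\Tr B'O\Lambda'O^*)$, where $0\le B'\le1$ and $0\le\Lambda'\le\eta_1$.

Any unit vector can be mapped to any other by a unitary $U$ that differs from the identity only on a two-dimensional subspace. Then $U^*B'U-B'$ has trace norm at most $4$, so replacing $O$ by $UO$ changes the density by a factor of at most $e^{4\eta_1}$. Hence, for a fixed unit vector $x$, the density of $Ox$ with respect to the uniform measure is at most $e^{4\eta_1}$.

Put $w'=\Tr(W\Pi_1)/\Tr\Pi_1$. Concentration on the sphere, with a union bound over a $1/4$-net in dimension $\Tr\Pi_2$, shows that $\|\Pi_2(W-w')\Pi_2\|>\eps$ has conditional probability at most $2\exp(Ck_2+4\eta_1-c\eps^2k_1)$. Since $k_2=\eta_1=\vartheta k_1$, we conclude that
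\begin{equation}\label{scalar}
\|\Pi_2(W-w')\Pi_2\|\to0 .
\end{equation}

\emph{Step 2: $w'-w\to0$.} By \eqref{ranks}, $\Tr(1-\Pi_2)P_{\eta_3}=O(\eta_3\vartheta^{-2})=o(k_3)$. So \eqref{scalar} gives $\Tr(WP_{\eta_3})/k_3-w'\to0$. The law of $P_{\eta_3}$ is invariant under conjugation by diagonal unitaries. Therefore the off-diagonal entries of $W$ contribute to $\Tr(WP_{\eta_3})$ a term with second moment
\[
\sum_{j\ne l}|W_{jl}|^2\,\E|(P_{\eta_3})_{lj}|^2\le C\,\E\sN_{\eta_3}=O(k_3).
\]
For the diagonal entries we may replace $\Xi_0$ by the square matrix of the statement, which changes $P_{\eta_3}$ by $O(n)$ in trace norm. Multiply its parameters by $\eta_3$ and apply Proposition \ref{diag} with $k=k_3$ and $t_1=\eta_3$. This gives $\Tr(WP_{\eta_3})/k_3-w\to0$, as required. If $W$ has rank $O(n)$, then $w'=O(n/k_1)$, and so $w\to0$.

\emph{Step 3: $v_J$ lies almost in $\ran\Pi_2$.} Let $\Xi_1$ be the $I\times J^c$ block, let $v'=v_{J^c}$, and let $R_l=(1-\Pi_l)\Xi_0^+$, where $\Xi_0^+$ is the pseudo-inverse. Then $\|R_l\|^2\le1/\eta_l$ and $\|\Xi_0v_J+\Xi_1v'\|^2\le\sqrt{T_0}=o(\eta_3)$. So, uniformly in $v$,
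\begin{equation}\label{high}
(1-\Pi_l)v_J=-R_l\Xi_1v'+o(1),\qquad l=2,3 .
\end{equation}
Put $|v'|_*^2=\sum_{J^c}|v_j|^2/b_j$. For fixed $v'$, the vector $\Xi_1v'$ is Gaussian and independent of $\Xi_0$. Its covariance lies between $\frac12|v'|_*^2$ and $|v'|_*^2$, because $a_i\le1<b_j$. By \eqref{ranks}, the conditional mean of $\|R_l\Xi_1v'\|^2$ is of order $\vartheta^{-l}|v'|_*^2$. By Bernstein's inequality, a relative deviation of $1/4$ from the mean has probability at most $2e^{-ck_l}$. A net in dimension $|J^c|=o(k_l)$ shows that, with probability tending to one, $\|R_l\Xi_1v'\|^2\asymp\vartheta^{-l}|v'|_*^2$ for all $v'$ at once.

Now \eqref{high} with $l=3$ gives $|v'|_*^2=O(\vartheta^3)$. Then \eqref{high} with $l=2$ gives $\|(1-\Pi_2)v_J\|\to0$. Together with \eqref{scalar} and Step 2, this proves the proposition.
\end{proof}

\section{Large-$N$ Limit at the Origin for General $W$}\label{sec:gen}

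We now prove Theorem \ref{thmB}. Let $\pi_{ij}$ be the matrix \eqref{sink}. Summing $r_ip_j=T\pi_{ij}(\alpha_i^N+\beta_j^N)$ gives first $\sum r_i=T$ and then $p_j=\beta_j^N+\sum_i\pi_{ij}\alpha_i^N$. By double stochasticity,
\begin{equation}\label{dust}
\sum_{j>n}p_j\ge\gamma_n^N .
\end{equation}
Along a subsequence, all $W_{jl}$ and all the sums $\sum_{j>n}p_j$ and $\sum_{j>n}p_jW_{jj}$ converge. The limits of the sums are monotone in $n$, and those of the first kind are at least $\gamma>0$. Hence \eqref{hypW} holds along this subsequence.

From now on assume \eqref{hypW}. Replacing $W$ by $W/w$ in $Y=W^{-1/2}Y_0$, we may take $w=1$.

\subsection{Weak coupling}
Let $\rho=1$, so that $\tau:=T/q\to\infty$ and $s_NT\to1$. By \eqref{normal}, $G_0^*$ has independent Gaussian entries of variances $q_i/(q_i-\delta_j)$. Put
\[
D_1^2=\diag\Big(\frac{q_i+q}{2q_i}\Big),\qquad D_2^2=\diag\Big(\frac{q+\delta_j}{q}\Big).
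\]
Both matrices lie between $1/2$ and $2$. The matrix $\Xi=D_1G_0^*D_2$ is a generalised Wishart matrix with parameters
\[
a_i=\frac{q_i-q}{q_i+q}\le1,\qquad b_j=\frac{q-\delta_j}{q+\delta_j}\le1 .
\]
We have $b_j\ge\tau\beta_j^N/2$, and $a_i\ge\alpha_i^N/(2/\tau+1/r)$ for $i>\nu+r$. So $\liminf T_0\ge r\gamma$ for every $r$, and $T_0\to\infty$. The Sinkhorn weights of the block $i>\nu$, $j\ge1$ are proportional to $p_j/(D_2^2)_{jj}$. By \eqref{hypW}, the average of the diagonal of $D_2(W-1)D_2$ with these weights tends to zero. Proposition \ref{QUE} gives, for each constant $C$,
\begin{equation}\label{Gnull}
\sup\{|z^*(W-1)z|:\ \|z\|\le1,\ \|G_0^*z\|\le C\}\to0\quad\text{in probability.}
\end{equation}

Let $y_k^0$ be the squared singular values of $Y_0$. Let $\mathcal L_r$ be the span of $\ker Y_0^*$ and the left singular vectors belonging to $y_1^0,\dots,y_r^0$. For a unit vector $z\in\mathcal L_r$, the component of $G_0^*z$ in $\ran X$ has squared norm at most $y_r^0/\lambda_1$. This is tight, by Theorem \ref{thmA} and because $\PP(T\lambda_1\le\eta)\le4\eta$ by Lemma \ref{trace}. The other component is $\Pi Z^*z$, where $\Pi$ projects onto $\ker X^*$. Given $X$, the matrix $\Pi Z^*$ is independent of $ZX$, and hence of $\mathcal L_r$. Its restriction to $\mathcal L_r$ has expected squared Hilbert--Schmidt norm $\nu(r+\kappa)$. Thus the norm of $G_0^*$ on $\mathcal L_r$ is tight. By \eqref{Gnull}, the compression of $W-1$ to $\mathcal L_r$ has norm $\eps_r\to0$ in probability.

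For a unit vector $\xi$,
\[
\xi^*(Y^*Y)^{-1}\xi=\min\{z^*Wz:\ Y_0^*z=\xi\}.
\]
The minimisers for $W$ and for the identity satisfy $\|z\|^2\le C/y_1^0$, and they lie within $(y_{r+1}^0)^{-1/2}$ of $\mathcal L_r$. Therefore
\[
s_N\big\|(Y^*Y)^{-1}-(Y_0^*Y_0)^{-1}\big\|\le C\eps_r\frac{s_N}{y_1^0}+\frac{Cs_N}{(y_1^0y_{r+1}^0)^{1/2}} .
\]
Let $N\to\infty$ and then $r\to\infty$. As $\PP_\omega$ has finitely many points in each bounded interval, the left side tends to zero in probability. Weyl's inequality and Theorem \ref{thmA} prove Theorem \ref{thmB} for $\rho=1$.

\subsection{Critical and strong coupling: the singular vectors of $X$}
Let $\rho<1$. Extend the eigenvector matrix $V$ of $X^*X$ by the identity on the span of $e_{-\kappa},\dots,e_{-1}$. Put
\[
\hat\lambda_k=T\lambda_k,\qquad f_j=V^*e_j,\qquad \widehat W=V^*WV,
\]
and regard $\C^L$ as a subspace of $\C^\kappa\oplus\ell^2$.

\begin{lem}\label{vec}
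For a suitable choice of phases in $V$, the sequence $(1/\hat\lambda_k)_k\in\ell^1$ and the vectors $f_j$, $j\in E$, converge jointly in law in the norm topologies. The limit law depends only on $\omega$, and all limiting $\hat\lambda_k$ are finite. Jointly with this, the entries of $\widehat W$ converge in law to those of
\begin{equation}\label{Wlim}
1+\sum_{j,l\in E}(\cW-1)_{jl}f_jf_l^* .
\end{equation}
\end{lem}

\begin{proof}
\emph{Eigenvalues.} Let $S^{(l)}$ be $TX^*X$ with its first $l$ rows and columns deleted. By \cite[Theorem 3.1]{DW} and \cite[Theorem 3]{BP}, the spectra of $S^{(0)},S^{(1)},\dots$ together form a determinantal process. In our notation its kernel at $(l,x;l',y)$ is
\begin{equation}\label{ext}
\oint\frac{dv}{2\pi i}\oint\frac{du}{2\pi i}\,\frac{e^{uy-vx}}{u-v}\frac{F_N(u)}{F_N(v)}\frac{\prod_{j\le l}(\beta^N_j-v)}{\prod_{j\le l'}(\beta^N_j-u)}-1_{l<l'}\,\Psi_{l,l'}(x-y).
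\end{equation}
Here $u$ encircles the $-\alpha_i^N$ and $v$ the $\beta^N_j$, on contours exterior to each other. The function $\Psi_{l,l'}$ is the convolution of the functions $e^{-\beta_j^Nt}1_{t>0}$, $l<j\le l'$.

Deform the contours as in Subsection \ref{sec:conv}, with $u_0=1$. For fixed $l,l'$ the kernel converges, and it is bounded by $C(1+|\log y|)$ for bounded $x,y$. So the spectra converge jointly in law, to a limit determined by $\omega$. The limit has absolutely continuous correlation measures, so no two of its points have the same position. It has infinitely many points on each level, by Subsection \ref{sec:number} and interlacing. By \eqref{count} and Lemma \ref{trace}, $\E\sum_{\lambda>\eta}\lambda^{-1}\le C\eta^{-1/2}$ for $\eta\geq1$ on each level. So the inverse eigenvalues converge in law in $\ell^1$.

\emph{Eigenvectors.} Let $l\ge1$ with $\beta_l>0$. Let $V^{(l)}$ be the eigenvector matrix of $S^{(l)}$, and put $g_l=V^{(l-1)*}e_l$. On every level we fix the phases by requiring this vector to have positive entries. Write $\mu_k$ and $\mu_k'$ for the eigenvalues of $S^{(l-1)}$ and $S^{(l)}$. Taking residues in $e_l^*(z-S^{(l-1)})^{-1}e_l=\det(z-S^{(l)})/\det(z-S^{(l-1)})$ shows that $g_l(k)^2$ is proportional, as a function of $k$, to
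\[
\mu_k\prod_{i}(1-\mu_k/\mu_i')\prod_{i\ne k}(1-\mu_k/\mu_i)^{-1}.
\]
These numbers converge in law to positive limits. To control the normalisation, use the middle formula in \eqref{cav} and Lemma \ref{trace}. With $P_\eta$ formed from $S^{(l-1)}$, they give
\[
\E\sum_{\mu_k>\eta}g_l(k)^2\le2\,\E(1-P_\eta)_{ll}\le\frac{2(\sqrt\eta+C)}{\eta\beta_l^N}.
\]
So $g_l$ converges in law in $\ell^2$, jointly with the spectra.

By the eigenvalue equation, column $i$ of the isometry $O_l=V^{(l-1)*}V^{(l)}$ is the normalisation of $(g_l(k)/(\mu_k-\mu_i'))_k$, times a phase. These phases are independent, uniform, and independent of the spectra. This is the usual Gelfand--Tsetlin parametrisation, cf.\ \cite{Bar}, and we recall the reason. Given $S^{(l)}$, conjugate $S^{(0)}$ by the unitary that fixes $e_1,\dots,e_l$ and multiplies the eigenvectors of $S^{(l)}$ by given phases. The density of $S^{(0)}$ depends only on its spectrum and its diagonal, so its law is preserved. The phases in $O_l$ are shifted, while all spectra and all other $O_{l'}$ are unchanged.

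Consequently the columns of the $O_l$ converge jointly in law in $\ell^2$. Since the $O_l$ are isometries, so do the vectors $f_j=O_1\cdots O_{j-1}g_j$. For $j<0$ we have $f_j=e_j$.

\emph{The matrix $\widehat W$.} We apply Proposition \ref{QUE} to $\Xi=\sqrt{\eps T}X$, with parameters $\alpha^N/\eps$ and $\beta^N/\eps$. For fixed $\eps$ different from all $\alpha_i,\beta_j$, we have $\liminf_N\eps T_0\ge\gamma$, and eventually $J^c=\{j:\beta_j>\eps\}$. Also $\eps\lim_Nn\to0$ as $\eps\to0$, by the summability in \eqref{Thoma}. So if $\eps=\eps_N\to0$ slowly enough, the hypotheses of the proposition hold. By \eqref{hypW} and \eqref{dust} we may also assume that $\sum_Jp_jW_{jj}/p(J)\to1$.

Each fixed column $v$ of $V$ with positive index $k$ satisfies $\|\Xi v\|^2=\eps\hat\lambda_k\to0$. By the proposition and polarisation, the $J\times J$ block of $W-1$ contributes $o(1)$ to each entry of $\widehat W$. Put $E_N=\{-\kappa,\dots,-1\}\cup J^c$. The $E_N\times J$ block $W'$ and its adjoint also contribute $o(1)$, by the proposition applied to $W'^*W'$, which has rank $O(n)$. Finally, for fixed $\eps$ the contribution of the $E_N\times E_N$ block converges to a partial sum of \eqref{Wlim}. These partial sums converge entrywise as $\eps\to0$, because $\cW$ is bounded and the $f_j$ are orthonormal. Taking $\eps_N$ slow enough completes the proof.
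\end{proof}

\subsection{Critical and strong coupling: the characteristic polynomial}\label{sec:char}
By Skorokhod's theorem we may assume that the convergence in Lemma \ref{vec} is almost sure. We condition on $X$, and so treat $\hat\lambda$, $f_j$ and $\widehat W$ as deterministic convergent sequences. Now $\tau=T/q$ converges to $\rho/(1-\rho)$. The operator $\hat\beta=\sum_{j=1}^N\beta_j^Nf_jf_j^*$ has trace at most $1$. It converges in Hilbert--Schmidt norm, since $\sum_{j>n}(\beta_j^N)^2\le\beta^N_{n+1}$. Put $\widehat B=(1-\tau\hat\beta)^{1/2}$, with columns $\widehat B_k$. By \eqref{normal2}, $Y/\sqrt{s_N}$ has the same singular values as $\sqrt{1-\rho_N}\,\widehat W^{-1/2}A\diag(\hat\lambda)$, where $A$ has columns
\[
A_k=\widehat B_k+d_kZ_k,\qquad d_k^2=\tau/\hat\lambda_k,\qquad 1\le k\le N .
\]
The $Z_k$ are independent standard Gaussian vectors in $\C^L$, and $(d_k^2)_k$ converges in $\ell^1$.

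For $S\subset\{1,\dots,N\}$ let $A^S$ be $A$ without the columns in $S$, and put
\begin{equation}\label{DS}
D_S=\det\widehat W\,\det(A^{S*}\widehat W^{-1}A^S)=\det(A^{S*}A^S)\,\det\big(\widehat W|_{(\ran A^S)^\perp}\big).
\end{equation}
The last factor is the determinant of the compression, and the equality is Jacobi's identity for complementary minors. Expansion in principal minors shows that the $m$th elementary symmetric function of the numbers $s_N/y_k$ is
\begin{equation}\label{em}
\mathsf e_m=(1-\rho_N)^{-m}\sum_{|S|=m}\frac{D_S}{D_\emptyset}\prod_{k\in S}\hat\lambda_k^{-2}.
\end{equation}

\emph{Step 1: Truncation of the noise.} Let $|S|=m$ and $m'=m+\kappa$. The number $D_S^{1/2}$ is a Hilbert norm of $\bigwedge_{k\notin S}A_k$. This norm is equivalent to the standard one up to a factor $C^{m'}$, because the eigenvalues of $\det\widehat W\cdot\bigwedge^{N-m}\widehat W^{-1}$ are products of $m'$ eigenvalues of $\widehat W$.

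Expand the exterior product according to the set $I$ of columns from which $d_kZ_k$ is taken. Different terms are orthogonal in $L^2$. Since $\|\widehat B\|\le1$, the formula for the mean of a Wishart determinant bounds the second moment of the term $I$ by $\frac{(m'+|I|)!}{m'!}\prod_{k\in I}d_k^2$. The sum of these bounds is at most
\[
\frac1{m'!}\int_0^\infty t^{m'}e^{-t}\prod_k(1+td_k^2)\,dt .
\]
As $(d_k^2)$ converges in $\ell^1$, this is bounded uniformly in $N$. The part coming from $I\not\subset\{1,\dots,r\}$ tends to zero as $r\to\infty$, also uniformly. Let $D_{S,r}$ be $D_S$ with $d_k$ replaced by $0$ for $k>r$. We have shown that
\begin{equation}\label{trunc}
\sup_{N,\,|S|=m}\E D_S<\infty,\qquad \lim_{r\to\infty}\ \sup_{N,\,|S|=m}\E|D_S-D_{S,r}|=0 .
\end{equation}

\emph{Step 2: Convergence after truncation.} Let $\Pi$ be the projection onto the coordinates $k>r$. Take $r$ so large that $\|\tau\Pi\hat\beta\Pi\|\le1/2$ for all large $N$. Let $\mathcal K$ be the orthogonal complement of $\ran\widehat B\Pi$, which has dimension $r+\kappa$. The projection onto $\mathcal K$ is $1-\widehat B\Pi(1-\tau\Pi\hat\beta\Pi)^{-1}\Pi\widehat B$, and it converges in norm. So $\mathcal K$ has orthonormal bases that converge. In these bases the compression of $\widehat W$ converges, the projections of $\widehat B_1,\dots,\widehat B_r$ converge, and the projections of $Z_1,\dots,Z_r$ are standard Gaussian.

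For $S\subset\{1,\dots,r\}$, the second expression in \eqref{DS} gives
\[
D_{S,r}=\det(1-\tau\Pi\hat\beta\Pi)\,D_S^{\mathcal K},
\]
where $D_S^{\mathcal K}$ is \eqref{DS} computed in $\mathcal K$, from the compression of $\widehat W$ and the projections of $A_1,\dots,A_r$. Hence the $D_S^{\mathcal K}$ converge jointly in law. Moreover $e^{\tau\Tr\hat\beta}\det(1-\tau\Pi\hat\beta\Pi)$ converges. Indeed it equals $e^{\tau\Tr(1-\Pi)\hat\beta}$ times the regularised determinant $\det_2(1-\tau\Pi\hat\beta\Pi)$, which is continuous in Hilbert--Schmidt norm. By \eqref{trunc}, the variables $e^{\tau\Tr\hat\beta}D_S$, for all finite $S$, converge jointly in law. The limit is determined by $\omega$ and the limits in Lemma \ref{vec}. The factor $e^{\tau\Tr\hat\beta}$ is bounded above and below, and it cancels in \eqref{em}.

\emph{Step 3: $1/D_\emptyset$ is tight.} Consider the square block of $A$ with row and column indices in $\{r+1,\dots,N\}$. Since $\widehat B\ge\widehat B^2$, its determinant has mean at least $\det(1-\tau\Pi\hat\beta\Pi)\ge e^{-2\tau}$. As in Step 1, its variance is at most $\sum_{i\ge1}(\sum_{k>r}d_k^2)^i$. So for large $r$ we have $\|\bigwedge_{k>r}A_k\|\ge e^{-2\tau}/2$ with probability close to one.

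If $\rho=0$, this works with $r=0$ and we are done. If $\rho>0$, add the columns $A_r,\dots,A_1$ one at a time. Each multiplies the norm by its distance to the span of the previous ones. This distance is stochastically at least $d_k$ times the modulus of a standard Gaussian, and $d_k$ has a positive limit. So $1/D_\emptyset$ is tight in this case too.

\emph{Step 4: Conclusion.} The sequence $(\hat\lambda_k^{-2})$ converges in $\ell^1$. By the first bound in \eqref{trunc} and by Step 3, the sum \eqref{em} is uniformly approximated in probability by finite sums. So the $\mathsf e_m$ converge jointly in law, and so do the power sums of the $s_N/y_k$. Non-increasing sequences of non-negative numbers with a given bound on their sum form a compact set. On this set the power sums of order at least two are continuous and separate points. Hence $(s_N/y_k)_k$ converges in law.

Removing the conditioning, we see from Lemma \ref{vec} that the limit depends only on $\omega$ and $\cW$. If $\cW$ is the identity or is empty, the limit agrees with that for $W=1$, which is $\PP_\omega$ by Theorem \ref{thmA}. If $\rho=n_0=0$, then $\widehat B\to1$, $\sum d_k^2\to0$, and \eqref{Wlim} equals $\cW\oplus1$. Thus $D_S/D_\emptyset\to1$ whatever $\cW$ is, and the limit is again $\PP_\omega$. This completes the proof of Theorem \ref{thmB}. \qed

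\end{document}
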